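\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\norm}[1]{\ensuremath{\|#1\|}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal contraction for the kinetic Fokker-Planck equation]
{Contraction at the optimal rate in all Wasserstein distances for the
  kinetic Fokker-Planck equation on the torus}
\author{Claude}
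\date{Autonomous unpublished manuscript}
\keywords{hypocoercivity; Wasserstein contraction; kinetic Fokker-Planck
  equation; torus; non-Markovian couplings; Gaussian isoperimetry}
\subjclass[2020]{60J60; 35Q84, 60H30, 49Q22, 82C31}

\begin{abstract}
  We consider the kinetic Fokker-Planck equation on the $d$-dimensional
  torus with any Lipschitz force and any friction. We prove that two
  solutions approach each other exponentially fast in every Wasserstein
  distance $\W_p$, $1\le p\le\infty$, with a bound that is linear in their
  initial distance. The optimal rate does not depend on $p$. It is the
  infimum of the spectral gaps of the equations obtained by averaging the
  force over subtori. The proof also gives contraction on the whole space
  for non-convex potentials at any temperature.
\end{abstract}
\maketitle

\section{Introduction}

The kinetic Fokker-Planck equation governs a particle which is subject to
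an external force, to friction and to random kicks from a surrounding
medium. We take the position in the torus $\T^d=\R^d/(2\pi L\Z^d)$ and the
velocity in $\R^d$. Given a friction $\lambda>0$, a Lipschitz force
$F:\T^d\to\R^d$ and a standard Brownian motion $W_t$, the particle moves
according to
\begin{equation}\label{eq:sde}
  \left\{
    \begin{aligned}
      &\dd X_t=V_t\,\dd t,\\
      &\dd V_t=F(X_t)\,\dd t-\lambda V_t\,\dd t+\dd W_t.
    \end{aligned}
  \right.
\end{equation}
Other noise strengths are reduced to this one by rescaling $x$ and $v$.
The law $\mu_t$ of $(X_t,V_t)$ satisfies
\begin{equation}\label{eq:kfp}
  \partial_t\mu_t+v\cdot\nabla_x\mu_t+F(x)\cdot\nabla_v\mu_t
  =\nabla_v\cdot\Big[\lambda v\mu_t+\frac12\nabla_v\mu_t\Big],
\end{equation}
and by a solution of \eqref{eq:kfp} we always mean such a law. The force
need not be a gradient, so in general there is no formula for the
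stationary state.

Let $\rho$ be the flat distance on $\T^d\times\R^d$. For
$1\le p\le\infty$ the Wasserstein distance is
\[
  \W_p(\mu,\nu)=\inf\norm{\rho(Z,Z')}_{L^p}\in[0,\infty],
\]
where the infimum runs over all couplings $(Z,Z')$ of $\mu$ and $\nu$. We
are interested in the hypocoercive contraction estimate
\begin{equation}\label{eq:contraction}
  \W_p(\mu_t,\nu_t)\le Ce^{-\kappa t}\,\W_p(\mu_0,\nu_0)
  \qquad\text{for all $t\ge0$ and all solutions $\mu_t,\nu_t$.}
\end{equation}
This asks for more than convergence to equilibrium, since it must hold for
initial data which are arbitrarily close to each other and arbitrarily far
from equilibrium. It also becomes stronger as $p$ increases.

Dietert, Evans and Holding \cite{DEH} treated the case $d=1$, $F=0$,
$p=2$. From the explicit solution of \eqref{eq:sde} they obtained
\begin{equation}\label{eq:DEH}
  \W_2(\mu_t,\nu_t)\le\big(e^{-\lambda t}+c\,e^{-t/4\lambda^2L^2}\big)
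  \W_2(\mu_0,\nu_0).
\end{equation}
They also proved that in this case \eqref{eq:contraction} cannot hold with
$C=1$, and that no co-adapted coupling can give it.

Later work allows a force, mostly on the whole space. Reflection couplings
give contraction in $\W_1$, or in weighted variants of it
\cite{Eberle,EGZ,Schuh}, and \cite{Evans} reaches a weighted $\W_1$
estimate by Malliavin calculus. For $p>1$ such couplings lose the linear
dependence on the initial distance \cite{LuoWang}. Convergence in $\W_2$
\emph{to the stationary state} is known without convexity and for
non-gradient forces \cite{HKMR}. For kinetic equations,
\eqref{eq:contraction} with $p=2$ is known for suitable convex potentials
\cite{BGM,Baudoin}. For elliptic diffusions without convexity it is known
for certain strongly confining drifts \cite{Wang}, at high temperature
\cite{Mon22}, and for reversible diffusions in a bounded domain, where the
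rate is the spectral gap \cite{NWWZ}. The closest recent study is by
Monmarch\'e \cite{Mon26}. He gives criteria for the synchronous coupling
to contract when $p>1$, and observes that they reach non-convex kinetic
models only under artificial conditions on the force.

Our first result needs no convexity, smallness or gradient structure.

\begin{thm}\label{thm:main}
  Let $F$ be Lipschitz and $\lambda>0$. There exist $C,\kappa>0$,
  depending only on $d$, $L$, $\lambda$, $\norm{F}_\infty$ and $\Lip F$,
  such that \eqref{eq:contraction} holds for every $p\in[1,\infty]$.
\end{thm}

The case $p=\infty$ says that the laws at time $t$ of particles started
from $z$ and $z'$ can be coupled so that their distance is at most
$Ce^{-\kappa t}\rho(z,z')$ \emph{almost surely}. The idea is to play two
estimates against each other. Let $\Phi$ be the standard normal
distribution function, and measure the probability of a set at time $t$ on
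the scale $\Phi^{-1}$. Moving the starting point from $z$ to $z'$ lowers
this quantity by at most $Ce^{-\kappa t}\rho(z,z')$. Enlarging the set by
a distance $r$ raises it by at least $cr$. An exponentially small
enlargement therefore makes up for the change of starting point, and
Strassen's theorem produces the coupling.

Theorem~\ref{thm:main} implies that there is a unique stationary state
$\mu_\infty$. To describe the best rate we need two notions.

\begin{definition}[spectral gap and averaged forces]
  Let $P_t$ be the semigroup of \eqref{eq:sde}. The \emph{spectral gap}
  $\gamma(F)$ is the supremum of all $\gamma'$ for which there is a
  constant $C$ with
  \[
    \norm{P_tf-\mu_\infty(f)}_{L^2(\mu_\infty)}
    \le Ce^{-\gamma' t}\norm{f}_{L^2(\mu_\infty)}
    \qquad\text{for all $t\ge0$ and all $f$.}
  \]
  A subspace $S\subset\R^d$ is \emph{rational} if it is spanned by vectors
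  of $\Z^d$; this includes $\{0\}$ and $\R^d$. The image of $S^\perp$ in
  $\T^d$ is then a subtorus, and the \emph{averaged force} $F_S(x)$ is the
  mean of $F(x+y)$ over $y$ in this subtorus.
\end{definition}

Thus $F_S$ is Lipschitz and consists of those Fourier modes
$e^{ik\cdot x/L}$ of $F$ for which $k\in S$.

\begin{thm}\label{thm:rate}
  Let $F$ be Lipschitz and $\lambda>0$, and put
  \[
    \kappa_*(F)=\inf\{\gamma(F_S): S\subset\R^d\text{ rational}\}.
  \]
  Then $\kappa_*(F)>0$. If $\kappa<\kappa_*(F)$, there is a constant $C$
  such that \eqref{eq:contraction} holds for all $p\in[1,\infty]$. If
  $\kappa>\kappa_*(F)$, then \eqref{eq:contraction} fails for every $C$
  and every $p\in[1,\infty]$. For $d=1$ we have
  \[
    \kappa_*(F)=\min\Big\{\gamma(F),\ \lambda,\ \frac1{2\lambda^2L^2}\Big\}.
  \]
\end{thm}

The averaged forces appear because a fast particle winds around a subtorus
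and only feels the mean of $F$ along it. A large enough initial velocity
makes this phase last as long as we like.

We do not know for which $F$ the value $\kappa=\kappa_*(F)$ is itself
admissible. It is for a constant force, and then the constants are
explicit and do not depend on the dimension.

\begin{thm}\label{thm:free}
  Let $F$ be constant. For all $d\ge1$, all $p\in[1,\infty]$ and any two
  solutions of \eqref{eq:kfp},
  \[
    \W_p(\mu_t,\nu_t)\le\big(e^{-\lambda t}+c\,e^{-t/2\lambda^2L^2}\big)
    \W_p(\mu_0,\nu_0),
    \qquad c=4\sqrt{1+\lambda^{-2}}\;e^{1/\lambda^3L^2}.
  \]
  No such bound holds with a factor smaller than
  $\max\{e^{-\lambda t},e^{-t/2\lambda^2L^2}\}$. Moreover
  $\gamma(F)=\min\{\lambda,1/(2\lambda^2L^2)\}$.
\end{thm}

This doubles the spatial rate in \eqref{eq:DEH}. The constant has to depend
on $\lambda$ in both estimates, see Remark~\ref{rem:constant}.

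The proof of Theorem~\ref{thm:main} uses the torus only to know that the
synchronous coupling contracts large distances. Hence it also applies on
the whole space.

\begin{thm}\label{thm:whole-space}
  In each of the following cases there exist $C,\kappa>0$ such that
  \eqref{eq:contraction} holds for the Euclidean distance and every
  $p\in[1,\infty]$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item Equation \eqref{eq:sde} on $\R^d\times\R^d$, with any $\lambda>0$
    and $F(x)=-Qx+F_0(x)$, where $Q$ is symmetric positive definite and
    $F_0$ is bounded and Lipschitz.
  \item The equation $\dd Z_t=b(Z_t)\,\dd t+\sigma\,\dd W_t$ on $\R^N$,
    where $\sigma$ is any invertible matrix, $b$ is locally Lipschitz, and
    for some $\ell,\lambda_0,R_0>0$
    \[
      (z-z')\cdot(b(z)-b(z'))\le
      \begin{cases}
        \ell|z-z'|^2&\text{for all $z,z'$,}\\
        -\lambda_0|z-z'|^2&\text{if $|z-z'|\ge R_0$.}
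      \end{cases}
    \]
  \end{enumerate}
\end{thm}

Part (b) answers the question raised in \cite[Section~1]{Mon22} of whether
the high temperature assumption made there can be removed. In particular,
the failure of $\W_2$ contraction at low temperature, which is considered
as a possibility in \cite[Section~1.1]{Mon26}, does not occur.

Several of our tools are classical. The estimates in
Section~\ref{sec:setup} use coupling by change of measure
\cite{ATW,GuillinWang} and a Harris argument in the spirit of \cite{HM}.
Under a curvature bound, the isoperimetric inequality for the transition
kernel and the Lipschitz bound on $\Phi^{-1}(P_tg)$ go back to Bakry and
Ledoux \cite{BL}. Decaying Lipschitz bounds on $\log P_tu$ were proved for
elliptic diffusions by Conforti \cite{Conforti}, using reflection
coupling. Our contribution is to obtain such estimates, uniformly in time
and at the best rate, from contraction at large distances, and to combine
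them into a coupling.

\section{Set up}\label{sec:setup}

We treat all the models together. Let $E=\R^N/\Gamma$ for a discrete
subgroup $\Gamma$, possibly trivial, and let $\rho$ be the quotient of the
Euclidean distance. Let $b:\R^N\to\R^N$ be $\Gamma$-periodic and let
$\sigma\ne0$ be a constant matrix with $N$ rows. For a continuous path
$\omega$ with $\omega_0=0$, we write $Z_t^z(\omega)$ for the solution of
\[
  Z_t=z+\int_0^tb(Z_s)\,\dd s+\sigma\omega_t.
\]
We abbreviate $Z^z_t=Z^z_t(W)$ and $\bar z_t(z)=Z^z_t(0)$, and set
$P_tf(z)=\E f(Z_t^z)$ and $P_t(z,A)=\PP(Z^z_t\in A)$. Our hypotheses are
the following.
\begin{enumerate}[label=(H\arabic*)]
\item The drift $b$ is locally Lipschitz, and there is $\ell\ge0$ with
  $(z-z')\cdot(b(z)-b(z'))\le\ell|z-z'|^2$ for all $z,z'\in\R^N$.
\item There are $M\ge1$, $D\ge0$ and $\lambda_0>0$ such that for all
  $z,z',t$ and $\omega$
  \[
    \rho\big(Z_t^z(\omega),Z_t^{z'}(\omega)\big)
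    \le Me^{-\lambda_0t}\rho(z,z')+D.
  \]
\item There is $K\ge1$ such that for all $z,z'$ there is a progressively
  measurable process $h$ with, almost surely,
  \[
    \int_0^1|h_s|^2\,\dd s\le K^2\rho(z,z')^2
    \quad\text{and}\quad
    Z_1^{z'}\Big(W+\int_0^\cdot h_s\,\dd s\Big)=Z_1^z(W)\ \text{ in $E$.}
  \]
\end{enumerate}
Under (H1), Gronwall's lemma applied to $|Z_t-\sigma\omega_t|$ shows that
solutions are global. It also gives
\begin{equation}\label{eq:sync}
  \rho\big(Z_t^z(\omega),Z_t^{z'}(\omega)\big)\le e^{\ell t}\rho(z,z').
\end{equation}

\begin{lemma}\label{lem:models}
  Equation \eqref{eq:sde} on $\T^d\times\R^d$ satisfies
  \textup{(H1)--(H3)} with $\lambda_0=\lambda$ and with constants
  depending only on $d$, $L$, $\lambda$, $\norm{F}_\infty$ and $\Lip F$.
  Both models of Theorem~\ref{thm:whole-space} also satisfy
  \textup{(H1)--(H3)}.
\end{lemma}
\begin{proof}
  In the kinetic cases the drift is Lipschitz, which gives (H1). On the
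  torus, two solutions with the same noise satisfy
  \[
    |V_t-V_t'|\le e^{-\lambda t}|v-v'|+2\norm{F}_\infty/\lambda,
  \]
  and their positions are at distance at most $\pi L\sqrt d$. This is
  (H2). In case (a), their difference solves a linear system with a source
  bounded by $2\norm{F_0}_\infty$. The eigenvalues of the system are the
  roots of $\zeta^2+\lambda\zeta+q=0$ with $q>0$ an eigenvalue of $Q$.
  They have negative real part, so (H2) holds again.

  For (H3), lift $z=(x,v)$ and $z'=(x',v')$ to $\R^{2d}$ so that
  $|z-z'|=\rho(z,z')$. Let $\chi$ be the cubic polynomial with
  $\chi(0)=x'-x$, $\dot\chi(0)=v'-v$ and $\chi(1)=\dot\chi(1)=0$. If
  $(X,V)=Z^z$, then $(X+\chi,V+\dot\chi)$ is the solution from $z'$ driven
  by $W+\int h$, where
  \[
    h=\ddot\chi+\lambda\dot\chi+F(X)-F(X+\chi).
  \]
  Clearly $|h|\le K\rho(z,z')$ on $[0,1]$, with $K$ depending on $\lambda$
  and $\Lip F$.

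  In case (b), (H1) is assumed. The difference $\Delta$ of two solutions
  with the same noise satisfies
  $\frac{\dd}{\dd t}|\Delta|^2\le-2\lambda_0|\Delta|^2
  +2(\lambda_0+\ell)R_0^2$, which gives (H2). For (H3), solve
  \[
    \dot\Delta=b(Z^z+\Delta)-b(Z^z)+\sigma h,\qquad
    \sigma h=-e^\ell|z-z'|\frac{\Delta}{|\Delta|},\qquad \Delta_0=z'-z,
  \]
  until $\Delta$ reaches zero, and put $h=0$ and $\Delta=0$ afterwards.
  While $t\le1$ and $\Delta_t\neq0$ we have
  $\frac{\dd}{\dd t}(e^{-\ell t}|\Delta_t|)\le-|z-z'|$. Hence
  $\Delta_1=0$.
\end{proof}

From now on we assume (H1)--(H3). Define
\[
  \beta_p(t)=\sup_{z\ne z'}\frac{\W_p(\delta_zP_t,\delta_{z'}P_t)}{\rho(z,z')},
\]
so that $\beta_1\le\beta_p\le\beta_\infty\le e^{\ell t}$. It is enough to
study these quantities, because
\begin{equation}\label{eq:dirac}
  \W_p(\mu P_t,\nu P_t)\le\beta_p(t)\,\W_p(\mu,\nu).
\end{equation}
For $p<\infty$ this is the convexity of the optimal cost
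\cite[Theorem~4.8]{Villani}. The case $p=\infty$ follows since
$\W_\infty=\lim_{p\to\infty}\W_p$, see \cite{GS}. By
Kantorovich--Rubinstein duality, $\beta_1(t)$ is the supremum of
$\Lip P_tf$ over all $f$ with $\Lip f\le1$. We put
\[
  \kappa_1=\sup\Big\{\kappa:\ \sup_{t\ge0}e^{\kappa t}\beta_1(t)<\infty\Big\}.
\]
The general result behind our theorems is the following.

\begin{proposition}\label{prop:general}
  We have $\kappa_1>0$. For every $0<\kappa<\min\{\lambda_0,\kappa_1\}$
  there is a constant $C$ such that $\beta_\infty(t)\le Ce^{-\kappa t}$
  for all $t\ge0$.
\end{proposition}

We prove the first claim in this section and the second in the next. Write
$\varphi=\Phi'$, and let $I=\varphi\circ\Phi^{-1}$ be the Gaussian
isoperimetric function. It is concave on $[0,1]$, with $I(0)=0$ and
$I(1-a)=I(a)$. For a closed set $A\subset E$ let
$A^r=\{y:\rho(y,A)\le r\}$. Let
\[
  \osc_rf=\sup\{|f(y)-f(y')|:\rho(y,y')\le r\}.
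\]
Cutting a geodesic into pieces shows that
\begin{equation}\label{eq:chain}
  |f(y)-f(y')|\le\big(1_{y\ne y'}+\rho(y,y')/r\big)\osc_rf .
\end{equation}

\begin{lemma}\label{lem:gaussian}
  Let $c_T=|\sigma|\sqrt T e^{\ell T}$, where $|\sigma|$ is the operator
  norm. For $0\le t\le T$, $z\in E$, closed $A$ and $r\ge0$,
  \begin{equation}\label{eq:borell}
    P_t(z,A^r)\ge\Phi\big(\Phi^{-1}(P_t(z,A))+r/c_T\big).
  \end{equation}
  Moreover, there is a constant $R$ such that for all $t\ge0$ and
  $z\in E$
  \begin{equation}\label{eq:tails}
    \E\exp\big(\rho(Z_t^z,\bar z_t(z))^2/R^2\big)\le2.
  \end{equation}
\end{lemma}
\begin{proof}
  We use Borell's inequality \cite{Borell}: if a Borel set of paths has
  Wiener measure $\Phi(a)$, then the union of its shifts by $\int h$ with
  $\norm{h}_{L^2}\le s$ has inner measure at least $\Phi(a+s)$. By (H1)
  and Gronwall's lemma, such a shift moves $Z_t^z(\omega)$ by at most
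  $c_Ts$. This proves \eqref{eq:borell}.

  Fix $T>0$ with $Me^{-\lambda_0T}\le1/2$. By It\^o's formula and (H1),
  $\E\rho(Z_t^z,\bar z_t(z))^2$ is bounded uniformly in $z$ and $t\le T$.
  So a ball of fixed radius around $\bar z_t(z)$ has probability at least
  $1/2$. Applying \eqref{eq:borell} to this ball, we find
  \[
    a_q(t):=\sup_z\norm{\rho(Z_t^z,\bar z_t(z))}_{L^q}\le C\sqrt q
    \qquad\text{for $t\le T$ and $q\ge1$.}
  \]
  Now compare $Z^z_{t+T}$ with the solution which is restarted from
  $\bar z_t(z)$ at time $t$ and driven by the same noise. By (H2),
  \[
    a_q(t+T)\le\tfrac12a_q(t)+D+a_q(T).
  \]
  Hence $a_q(t)\le C\sqrt q$ for all $t\ge0$, and expanding the exponential
  gives \eqref{eq:tails}.
\end{proof}

For $\varrho=\rho(Z_t^z,\bar z_t(z))$ and $s\ge0$, the bound
\eqref{eq:tails} implies
\begin{equation}\label{eq:moments}
  \E\varrho^2\le R^2\qquad\text{and}\qquad
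  \E e^{s\varrho}\le2e^{s^2R^2/4}.
\end{equation}
Next we collect the consequences of (H3).

\begin{lemma}\label{lem:girsanov}
  Let $z,z'\in E$ and $\rho=\rho(z,z')$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item The laws $\delta_zP_1$ and $\delta_{z'}P_1$ are equivalent. They
    have a coupling $(Y,Y')$ with $\PP(Y=Y')\ge\frac12e^{-K^2\rho^2}$.
  \item If $P_1f^2(z)<\infty$, then
    $|P_1f(z')-P_1f(z)|^2\le(e^{K^2\rho^2}-1)P_1f^2(z)$.
  \item For Lipschitz $f$ we have $\Lip P_1f\le K(1+R)\osc_1f$.
  \item If $u>0$ is measurable and $P_1u^2\le e^H(P_1u)^2<\infty$
    everywhere, for a constant $H$, then $\Lip(\log P_1u)\le K\sqrt{2H}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $h$ from (H3) and put $\Xi=\int_0^1h\cdot\dd W$ and
  $G=\exp(-\Xi-\frac12\int_0^1|h|^2\dd s)$. By Girsanov's theorem,
  \[
    P_1f(z')=\E[Gf(Z_1^z)].
  \]
  The bound on $h$ gives $\E G^2\le e^{K^2\rho^2}$ and
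  $\E e^{s\Xi}\le e^{s^2K^2\rho^2/2}$.

  As $G>0$, the two laws are equivalent. Both dominate the image of
  $\min\{1,G\}\PP$ under $Z_1^z$. By the Cauchy--Schwarz inequality,
  \[
    1=(\E G)^2\le\E\min\{1,G\}\;\E\max\{G,G^2\}
    \le2e^{K^2\rho^2}\,\E\min\{1,G\},
  \]
  which proves (i). The same inequality applied to $\E[(G-1)f(Z_1^z)]$
  proves (ii).

  For (iii), apply (ii) to $f-f(\bar z_1(z))$. By \eqref{eq:chain} and
  \eqref{eq:moments},
  \[
    |P_1f(z')-P_1f(z)|\le(e^{K^2\rho^2}-1)^{1/2}(1+R)\osc_1f.
  \]
  Now cut a geodesic from $z$ to $z'$ into $n$ equal pieces and let
  $n\to\infty$.

  For (iv), let $\mathbb Q$ have the density $u(Z_1^z)/P_1u(z)$ with
  respect to $\PP$. By Jensen's inequality its relative entropy is at most
  $H$. The entropy inequality gives
  $s\,\E_{\mathbb Q}\Xi\le H+s^2K^2\rho^2/2$ for all $s>0$, so that
  $\E_{\mathbb Q}\Xi\le K\rho\sqrt{2H}$. Therefore
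  \[
    \log\frac{P_1u(z')}{P_1u(z)}=\log\E_{\mathbb Q}G
    \ge\E_{\mathbb Q}\log G\ge-K\rho\sqrt{2H}-\tfrac12K^2\rho^2.
  \]
  Exchanging $z$ and $z'$ and subdividing a geodesic finishes the proof.
\end{proof}

\begin{lemma}\label{lem:W1}
  There are $C,\kappa_0>0$, depending only on $\sigma$ and the constants
  in \textup{(H1)--(H3)}, such that $\beta_1(t)\le Ce^{-\kappa_0t}$. In
  particular $\kappa_1>0$.
\end{lemma}
\begin{proof}
  Put $\alpha=\frac12e^{-K^2(D+1)^2}$ and
  $r=2(2R+e^\ell(D+1))/\alpha\ge1$. Suppose $\rho(y,y')\le D+1$, and take
  the coupling $(Y,Y')$ of $\delta_yP_1$ and $\delta_{y'}P_1$ from
  Lemma~\ref{lem:girsanov}(i). Then $\PP(Y\neq Y')\le1-\alpha$. Passing
  through $\bar z_1(y)$ and $\bar z_1(y')$, we find from \eqref{eq:sync}
  and \eqref{eq:moments} that $\E\rho(Y,Y')\le\alpha r/2$. So
  \eqref{eq:chain} gives, for Lipschitz $f$,
  \[
    \osc_{D+1}P_1f\le(1-\alpha/2)\osc_rf.
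  \]
  With $T=\lambda_0^{-1}\log(Mr)$, hypothesis (H2) gives
  $\osc_rP_Tg\le\osc_{D+1}g$ for Lipschitz $g$. Hence $P_{T+1}$ contracts
  $\osc_r$ by the factor $1-\alpha/2$. By Lemma~\ref{lem:girsanov}(iii),
  \[
    \beta_1\big(k(T+1)+1\big)\le K(1+R)\,r\,(1-\alpha/2)^k.
  \]
  We fill in the other times with \eqref{eq:sync} and obtain the claim with
  $\kappa_0=\alpha/(2T+2)$.
\end{proof}

\section{Non-Markovian coupling}\label{sec:coupling}

Throughout this section we fix $0<\kappa<\min\{\lambda_0,\kappa_1\}$ and a
rate $\kappa'>\kappa$ for which $\beta_1(t)\le C'e^{-\kappa't}$. Constants
depend only on $\kappa$, $\kappa'$, $C'$, $\sigma$ and the constants in
(H1)--(H3).

\subsection{Dependence on the starting point}

An almost sure bound must control events of arbitrarily small probability,
so we estimate $\log P_tu$ instead of $P_tu$. We begin with one unit of
time.

\begin{lemma}\label{lem:smoothing}
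  Let $u>0$ be measurable and let $a_0,a_1\ge0$ be such that
  \[
    |\log u(y)-\log u(y')|\le a_0+a_1\rho(y,y')\qquad\text{for all $y,y'$.}
  \]
  Then $\Lip(\log P_1u)\le C(1+\sqrt{a_0}+a_1)$. If moreover
  $a_0=a_1=\delta\le\delta_0$, then $\Lip(\log P_1u)\le C_{\delta_0}\delta$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:girsanov}(iv) it suffices to bound
  $H(z)=\log\big(P_1u^2(z)/(P_1u(z))^2\big)$ uniformly in $z$. Fix $z$,
  multiply $u$ by a constant so that $u(\bar z_1(z))=1$, and let
  $\varrho=\rho(Z_1^z,\bar z_1(z))$. By \eqref{eq:moments} and Jensen's
  inequality,
  \[
    P_1u^2(z)\le2e^{2a_0+a_1^2R^2},\qquad P_1u(z)\ge e^{-a_0-a_1R}.
  \]
  Thus $H(z)\le C(1+a_0+a_1^2)$, which is the first claim. For the second,
  we use $|u(Z_1^z)-1|\le\delta(1+\varrho)e^{\delta_0(1+\varrho)}$ to get
  \[
    H(z)\le\frac{P_1u^2(z)-(P_1u(z))^2}{(P_1u(z))^2}
    \le\frac{\E|u(Z_1^z)-1|^2}{(P_1u(z))^2}\le C_{\delta_0}\delta^2.
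    \qedhere
  \]
\end{proof}

The square root on $a_0$ is what allows us to absorb the additive constant
$D$ of (H2) in the next lemma.

\begin{lemma}\label{lem:log-lip}
  If $u>0$ and $\Lip(\log u)\le m$ with $m\ge1$, then
  \[
    \Lip(\log P_tu)\le Cme^{-\kappa t}\qquad\text{for all $t\ge0$.}
  \]
\end{lemma}
\begin{proof}
  The function $P_tu$ is finite by \eqref{eq:moments}, and
  \eqref{eq:sync} gives
  \begin{equation}\label{eq:log-short}
    \Lip(\log P_tu)\le e^{\ell t}\Lip(\log u).
  \end{equation}

  \emph{Step 1: large Lipschitz constants.} Let $t\ge1$. By (H2), the
  function $P_{t-1}u$ satisfies the assumption of
  Lemma~\ref{lem:smoothing} with $a_0=mD$ and
  $a_1=mMe^{-\lambda_0(t-1)}$. Hence, with $C_0$ independent of $t$ and
  $m$,
  \[
    \Lip(\log P_tu)\le C_0\big(1+\sqrt m+e^{-\lambda_0t}m\big).
  \]
  As $\kappa<\lambda_0$, we can fix $T\ge1$ with
  $C_0e^{-\lambda_0T}\le\frac12e^{-\kappa T}$. We then fix $m_*\ge1$ such
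  that $C_0(1+\sqrt s)\le\frac12e^{-\kappa T}s$ for all $s\ge m_*$. It
  follows that $\Lip(\log P_Tu)\le e^{-\kappa T}\max\{m,m_*\}$, and by
  induction
  \begin{equation}\label{eq:step1}
    \Lip(\log P_{kT}u)\le\max\{e^{-\kappa kT}m,\ m_*\},
    \qquad k=0,1,2,\dots
  \end{equation}

  \emph{Step 2: bounded Lipschitz constants.} We claim that
  \begin{equation}\label{eq:step2}
    \Lip(\log u)\le m_*\quad\Longrightarrow\quad
    \Lip(\log P_tu)\le Ce^{-\kappa t}\quad\text{for all $t\ge0$.}
  \end{equation}
  Define $q>1$ by $(1-1/q)\kappa'=\kappa$. Let $s\ge0$ and
  $\rho(y,y')\le1$, and let $(Y,Y')$ be a $\W_1$-optimal coupling of
  $\delta_yP_s$ and $\delta_{y'}P_s$. Normalise $u$ by $u(\bar z_s(y))=1$.
  By (H2), $\rho(\bar z_s(y),\bar z_s(y'))\le M+D$. So \eqref{eq:moments}
  shows that $u(Y)$ and $u(Y')$ have $L^q$ norm at most $C$ and mean at
  least $1/C$. Since
  \[
    |u(Y)-u(Y')|\le\big(u(Y)+u(Y')\big)\min\{1,m_*\rho(Y,Y')\},
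  \]
  H\"older's inequality gives
  \[
    |P_su(y)-P_su(y')|\le C\big(m_*\E\rho(Y,Y')\big)^{1-1/q}
    \le Ce^{-\kappa s}.
  \]
  With the lower bound on the means we obtain
  $\osc_1(\log P_su)\le C_1e^{-\kappa s}$. By \eqref{eq:chain}, the second
  part of Lemma~\ref{lem:smoothing} applies to $P_su$ with
  $\delta=C_1e^{-\kappa s}$ and $\delta_0=C_1$. This proves
  \eqref{eq:step2} for $t=s+1\ge1$. For $t\le1$ we use
  \eqref{eq:log-short}.

  \emph{Step 3: conclusion.} Let $k\ge0$ be the smallest integer with
  $e^{-\kappa kT}m\le m_*$. Then $e^{\kappa kT}\le e^{\kappa T}m$. For
  $t<kT$ the lemma follows from \eqref{eq:step1} and
  \eqref{eq:log-short}. For $t\ge kT$ we apply \eqref{eq:step2} to
  $P_{kT}u$ and find
  $\Lip(\log P_tu)\le Ce^{-\kappa(t-kT)}\le Cme^{-\kappa t}$.
\end{proof}

We now pass to the scale $\Phi^{-1}$.

\begin{lemma}\label{lem:reverse}
  Let $g:E\to[0,1]$ be measurable and $t\ge1$. Either $P_tg$ is identically
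  $0$ or identically $1$, or it takes values in $(0,1)$ and
  \[
    \Lip\big(\Phi^{-1}(P_tg)\big)\le Ce^{-\kappa t}.
  \]
\end{lemma}
\begin{proof}
  Put $f=P_tg=P_1P_{t-1}g$. By Lemma~\ref{lem:girsanov}(i), if $f$ equals
  $0$ or $1$ at one point, then it does so everywhere. Assume $0<f<1$.

  For $0<\eta\le1/2$ we have
  \[
    \frac{P_1(g+\eta)^2}{(P_1(g+\eta))^2}\le\frac{1+\eta}{\eta}\le\eta^{-2}.
  \]
  By Lemma~\ref{lem:girsanov}(iv), the function $u=P_1(g+\eta)$ satisfies
  $\Lip(\log u)\le m$ with $m=2K\sqrt{\log(1/\eta)}\ge1$.
  Lemma~\ref{lem:log-lip} then gives
  \[
    \Lip\big(\log(f+\eta)\big)\le Ce^{-\kappa t}\sqrt{\log(1/\eta)}.
  \]
  In particular $f$ is Lipschitz. At a point $z$ where $f$ is
  differentiable and $f(z)\le1/2$, we choose $\eta=f(z)$ and obtain
  \[
    |\nabla f(z)|\le Ce^{-\kappa t}f(z)\sqrt{\log(1/f(z))}
    \le Ce^{-\kappa t}I(f(z)).
  \]
  The last step uses $I(a)\sim a\sqrt{2\log(1/a)}$ as $a\to0$. Replacing
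  $g$ by $1-g$ covers the points with $f(z)>1/2$. So the locally Lipschitz
  function $\Phi^{-1}(f)$ has gradient at most $Ce^{-\kappa t}$ almost
  everywhere, and the claim follows.
\end{proof}

\subsection{Isoperimetry}

We want to remove the dependence on $T$ from \eqref{eq:borell}. For this we
use only the noise from a final time interval of fixed length. The earlier
noise then enters as a small random shift on the scale $\Phi^{-1}$, and the
next lemma shows that such a shift costs only a constant.

\begin{lemma}\label{lem:scalar}
  There is a numerical constant $c_0\in(0,1]$ with the following property.
  If a real random variable $\xi$ satisfies $\E e^{16(\xi-a)^2}\le2$ for
  some $a\in\R$, then
  \[
    \E\varphi(\xi)\ge c_0\,I\big(\E\Phi(\xi)\big).
  \]
\end{lemma}
\begin{proof}
  Replacing $\xi$ by $-\xi$ if necessary, assume $a=-r\le0$. Write
  $J=\E\varphi(\xi)$ and $\theta=\E\Phi(\xi)$. Since
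  $\PP(|\xi+r|\le1)\ge1/2$, we have
  \[
    J\ge\tfrac12\varphi(r+1),\qquad \theta\ge\tfrac12\Phi(-r-1).
  \]
  Choose a numerical constant $r_0\ge1$ such that for all $r\ge r_0$
  \[
    2e^{-4r^2}\le\frac{\varphi(r+1)}{2r},\qquad
    \tfrac12\Phi(-r-1)\ge\Phi(-2r).
  \]
  For $r\le r_0$ the claim holds because $I\le\varphi(0)$. For $r\ge r_0$
  we use the bounds $\varphi(s)/(s+s^{-1})\le\Phi(-s)\le\varphi(s)/s$,
  valid for $s>0$. Splitting according to whether $\xi\le-r/2$, we get
  \[
    \theta\le\frac2rJ+\PP(\xi>-r/2)\le\frac2rJ+2e^{-4r^2}\le\frac3rJ.
  \]
  On the other hand $\theta\ge\Phi(-2r)$, and $I(s)/s$ is non-increasing
  by concavity. Hence
  \[
    I(\theta)\le\theta\,\frac{\varphi(2r)}{\Phi(-2r)}\le3r\theta\le9J.
    \qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:isoperimetry}
  There is $c>0$ such that for all $t\ge0$, $z\in E$, closed $A$ and
  $r\ge0$,
  \[
    P_t(z,A^r)\ge\Phi\big(\Phi^{-1}(P_t(z,A))+cr\big).
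  \]
\end{lemma}
\begin{proof}
  Fix $T\ge1$ so large that the bound in Lemma~\ref{lem:reverse} at time
  $T$ is at most $1/(4R)$, and put $c=c_0/c_T$. For $t\le T$ the claim
  follows from \eqref{eq:borell}.

  Let $t>T$. If $P_T1_A$ is identically $0$ or $1$, there is nothing to
  prove. Otherwise $\psi=\Phi^{-1}(P_T1_A)$ is $1/(4R)$-Lipschitz. By
  \eqref{eq:tails}, the variable $\xi=\psi(Z^z_{t-T})$ satisfies the
  assumption of Lemma~\ref{lem:scalar} with $a=\psi(\bar z_{t-T}(z))$, and
  so do all its translates. Therefore
  \[
    \frac{\dd}{\dd s}\Phi^{-1}\big(\E\Phi(\xi+s)\big)
    =\frac{\E\varphi(\xi+s)}{I(\E\Phi(\xi+s))}\ge c_0 .
  \]
  By the Markov property, $P_t(z,A)=\E\Phi(\xi)$. Using \eqref{eq:borell}
  on the interval $[t-T,t]$, we conclude that
  \[
    P_t(z,A^r)\ge\E\Phi(\xi+r/c_T)
    \ge\Phi\big(\Phi^{-1}(P_t(z,A))+c_0r/c_T\big).\qedhere
  \]
\end{proof}

\subsection{Existence of the coupling}

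We use Strassen's theorem \cite[Theorem~11]{Strassen} in the following
form. If $\mu$ and $\nu$ are probability measures on $E$ with
$\mu(A)\le\nu(A^r)$ for every closed set $A$, then they have a coupling
$(Y,Y')$ with $\rho(Y,Y')\le r$ almost surely.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
  Lemma~\ref{lem:W1} gives $\kappa_1>0$. For $t\le1$ we have
  $\beta_\infty(t)\le e^\ell$. Let $t\ge1$ and $z,z'\in E$, and put
  \[
    r=c^{-1}Ce^{-\kappa t}\rho(z,z'),
  \]
  with $C$ from Lemma~\ref{lem:reverse} and $c$ from
  Lemma~\ref{lem:isoperimetry}. If $A$ is closed and $P_t1_A$ takes values
  in $(0,1)$, these two lemmas give
  \[
    P_t(z',A^r)\ge\Phi\big(\Phi^{-1}(P_t(z',A))+Ce^{-\kappa t}\rho(z,z')\big)
    \ge P_t(z,A).
  \]
  If $P_t1_A$ is identically $0$ or $1$, then
  $P_t(z',A^r)\ge P_t(z,A)$ holds trivially. By Strassen's theorem,
  $\W_\infty(\delta_zP_t,\delta_{z'}P_t)\le r$.
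\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:whole-space}]
  By Lemma~\ref{lem:models}, Proposition~\ref{prop:general} applies, and
  \eqref{eq:dirac} gives \eqref{eq:contraction} for every $p$. With
  $\kappa'=\kappa_0$ from Lemma~\ref{lem:W1} and
  $\kappa=\frac12\min\{\lambda_0,\kappa_0\}$, the constants have the stated
  dependence.
\end{proof}

\section{The optimal rate}

Proposition~\ref{prop:general} reduces Theorem~\ref{thm:rate} to the
computation of $\kappa_1$. For \eqref{eq:sde} on the torus we write
$\kappa_1(F)$ and $\beta^F_1(t)$ to show the dependence on the force.

\subsection{Comparison with the spectral gap}

\begin{lemma}\label{lem:gap}
  Under \textup{(H1)--(H3)} there is a unique invariant probability measure
  $\mu_\infty$, and the spectral gap $\gamma$ in $L^2(\mu_\infty)$ has the
  following properties.
  \begin{enumerate}[label=\textup{(\roman*)}]
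  \item $\gamma\ge\min\{\lambda_0,\kappa_1\}$.
  \item For $\gamma'<\gamma$ and $z,z'\in E$ there is a constant $C$,
    depending also on $z,z'$, with
    $\W_1(\delta_zP_t,\delta_{z'}P_t)\le Ce^{-\gamma't}$ for all $t\ge0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:W1} and Banach's fixed point theorem there is an
  invariant measure $\mu_\infty$ with $\delta_zP_t\to\mu_\infty$ in $\W_1$
  for every $z$. This also gives uniqueness. For fixed $z$ the first
  moments of $Z^z_t$ stay bounded, so $\bar z_t(z)$ stays bounded by
  \eqref{eq:moments}. Passing to the limit with \eqref{eq:tails}, we find
  $\int e^{\rho(z,y)^2/2R^2}\mu_\infty(\dd y)<\infty$. Consequently
  \[
    \Psi(z)=\Big(\int e^{\rho(z,y)^2/4R^2}\mu_\infty(\dd y)\Big)^{1/2}
  \]
  is finite everywhere and belongs to $L^2(\mu_\infty)$.

  Let $0<\kappa<\min\{\lambda_0,\kappa_1\}$, and let $f$ be either bounded
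  and measurable or Lipschitz. By Proposition~\ref{prop:general}, there is
  a coupling $(Y,Y')$ of $\delta_zP_t$ and $\delta_yP_t$ with
  $\rho(Y,Y')\le Ce^{-\kappa t}\rho(z,y)$. We apply
  Lemma~\ref{lem:girsanov}(ii) at the points $Y'$ and $Y$ and take
  expectations. This gives
  \[
    |P_{t+1}f(z)-P_{t+1}f(y)|
    \le\Big(\exp\big(K^2C^2e^{-2\kappa t}\rho(z,y)^2\big)-1\Big)^{1/2}
    \big(P_{t+1}f^2(y)\big)^{1/2}.
  \]
  Choose $t_0\ge0$ with $4R^2K^2C^2e^{-2\kappa t_0}\le1$. We integrate in
  $y$ against $\mu_\infty$, and use the Cauchy--Schwarz inequality together
  with $e^{\vartheta s}-1\le\vartheta e^s$ for $0\le\vartheta\le1$. For
  $t\ge t_0$ the result is
  \begin{equation}\label{eq:L2-pointwise}
    |P_{t+1}f(z)-\mu_\infty(f)|
    \le e^{-\kappa(t-t_0)}\Psi(z)\norm{f}_{L^2(\mu_\infty)}.
  \end{equation}
  Taking the $L^2(\mu_\infty)$ norm proves (i).

  For (ii) let $\Lip f\le1$, so that
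  $\norm{f-\mu_\infty(f)}_{L^2(\mu_\infty)}\le C$. Applying
  \eqref{eq:L2-pointwise} with $t=t_0$ to $P_sf-\mu_\infty(f)$ gives
  \[
    |P_{s+t_0+1}f(z)-\mu_\infty(f)|\le C\Psi(z)e^{-\gamma's}.
  \]
  The same holds at $z'$. The claim follows by duality, with
  \eqref{eq:sync} covering the times up to $t_0+1$.
\end{proof}

\subsection{Constant force}

As in \cite{DEH}, we condition on the velocity noise and use the randomness
that remains in the position. There, part of the mass is matched exactly
and the rest keeps its full distance. Here we move all of the mass by a
small amount, which is what improves the rate.

\begin{lemma}\label{lem:wrapped}
  Let $q$ be the density on $\T$ of a centred Gaussian variable with
  variance $s^2>0$, and let $\tau=e^{-s^2/2L^2}$. For every $a\in\R$ there
  is a map $\T\to\T$ which sends $q$ to $q(\cdot-a)$ and moves no point by
  more than $4\tau|a|$.
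\end{lemma}
\begin{proof}
  We have $2\pi Lq(x)=1+2\sum_{k\ge1}\tau^{k^2}\cos(kx/L)$. As in the
  spreading lemma of \cite{DEH}, this gives $|2\pi Lq-1|\le\varepsilon$ with
  $\varepsilon=2\tau/(1-\tau)$. Let $q_0=\min q>0$. Then
  \[
    0\le1-\frac{q_0}{q}\le1-\frac{1-\varepsilon}{1+\varepsilon}
    =\frac{4\tau}{1+\tau}\le4\tau .
  \]
  For $r\in[0,1]$, the densities $q(x-ra)$ solve the continuity equation
  with the smooth velocity field $a\,(1-q_0/q(x-ra))$. The flow of this
  field from $r=0$ to $r=1$ is the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
  Let $t>0$, $\theta(t)=(1-e^{-\lambda t})/\lambda$ and
  $B_t=\int_0^te^{-\lambda(t-r)}\dd W_r$. Up to deterministic terms which
  do not depend on the starting point $z=(x,v)$,
  \[
    X_t=x+\theta(t)v+\lambda^{-1}(W_t-B_t),\qquad V_t=e^{-\lambda t}v+B_t.
  \]
  In each coordinate, $B_t$ has variance $(1-e^{-2\lambda t})/2\lambda$
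  and covariance $\theta(t)$ with $W_t$. So $\lambda^{-1}(W_t-B_t)$ is the
  sum of a multiple of $B_t$ and a Gaussian vector $U$ independent of
  $B_t$. The coordinates of $U$ are independent and centred, with variance
  \[
    s^2=\frac1{\lambda^2}\Big(t-\frac2\lambda\tanh\frac{\lambda t}2\Big)
    \ge\frac t{\lambda^2}-\frac2{\lambda^3}.
  \]
  In particular $\tau\le e^{1/\lambda^3L^2}e^{-t/2\lambda^2L^2}$.

  Take a second starting point $z'=(x',v')$, lifted so that
  $|z-z'|=\rho(z,z')$, and put $a=x'-x+\theta(t)(v'-v)$. Then
  $|a|\le\sqrt{1+\lambda^{-2}}\,\rho(z,z')$. Applying
  Lemma~\ref{lem:wrapped} in each coordinate, we obtain a function $U'$ of
  $U$ which has the same law as $U$ on $\T^d$, and such that $U'+a$ is at
  distance at most $4\tau|a|$ from $U$. We build the solution from $z$ with
  $(B_t,U)$ and the solution from $z'$ with $(B_t,U')$. Their distance is
  at most $e^{-\lambda t}|v-v'|+4\tau|a|$ almost surely. With
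  \eqref{eq:dirac} this proves the upper bound.

  For the lower bound, consider the Lipschitz functions
  \[
    f_1=v_1-F_1/\lambda,\qquad f_2=\exp\big(i(x_1+v_1/\lambda)/L\big).
  \]
  Since $\dd(X_t+V_t/\lambda)=\lambda^{-1}(F\,\dd t+\dd W_t)$, we have
  \[
    P_tf_1=e^{-\lambda t}f_1,\qquad
    P_tf_2=e^{iF_1t/\lambda L}e^{-t/2\lambda^2L^2}f_2.
  \]
  Comparing Lipschitz constants gives
  $\beta^F_1(t)\ge\max\{e^{-\lambda t},e^{-t/2\lambda^2L^2}\}$. Hence
  $\kappa_1(F)=\min\{\lambda,1/(2\lambda^2L^2)\}$. The same eigenfunctions
  show that $\gamma(F)$ is at most this number, and
  Lemma~\ref{lem:gap}(i) gives equality.
\end{proof}

\begin{remark}\label{rem:constant}
  In \cite{DEH} the constant in \eqref{eq:DEH} is stated to depend on $L$
  alone, but it must also depend on $\lambda$. For $d=1$ and $F=0$, testing
  with $f=tL\sin(x/L)+v$ and differentiating $P_tf$ in $v$ at the origin
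  gives
  \[
    \liminf_{\lambda\to0}\beta_1(t)\ge
    \frac{1+t^2e^{-t^3/6L^2}}{\sqrt{1+t^2}},
  \]
  which exceeds $1$ for small $t>0$. For fixed $c$, the factor in
  \eqref{eq:DEH} tends to $1$ as $\lambda\to0$.
\end{remark}

\subsection{Large velocities}

Let $P^S_t$ be the semigroup of \eqref{eq:sde} with $F$ replaced by $F_S$.
The next lemma shows that these semigroups describe fast particles.

\begin{lemma}\label{lem:averaging}
  Let $S$ be rational, and let $w_n\in S^\perp$ satisfy
  $|k\cdot w_n|\to\infty$ for every $k\in\Z^d\setminus S$. If
  $z_n-(0,w_n)\to y$ and $z_n'-(0,w_n)\to y'$, then for every $t\ge0$
  \[
    \W_1(\delta_{z_n}P_t,\delta_{z_n'}P_t)\to
    \W_1(\delta_yP^S_t,\delta_{y'}P^S_t).
  \]
\end{lemma}
\begin{proof}
  With $\theta(s)=(1-e^{-\lambda s})/\lambda$, the process
  \[
    \tilde Z^n_s=Z^{z_n}_s-\big(\theta(s)w_n,\ e^{-\lambda s}w_n\big)
  \]
  solves \eqref{eq:sde} with the time-dependent force
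  $F(\cdot+\theta(s)w_n)$. Let $(X,V)$ be the solution with force $F_S$,
  started from $y$ and driven by the same Brownian motion. The translated
  forces all have the Lipschitz constant of $F$, so Gronwall's lemma gives
  \[
    \rho\big(\tilde Z^n_t,(X_t,V_t)\big)
    \le e^{Ct}\Big(\rho(\tilde Z^n_0,y)+\sup_{s\le t}|e_n(s)|\Big),
  \]
  where $C$ does not depend on $n$ and
  \[
    e_n(s)=\int_0^s\big[F(X_r+\theta(r)w_n)-F_S(X_r)\big]\,\dd r.
  \]

  Fix the path $X$ and the time $s$, and regard $e_n(s)$ as a linear
  function of $F$. For a mode $e^{ik\cdot x/L}$ with $k\in S$ it vanishes.
  For $k\notin S$ it equals
  \[
    \int_0^se^{ik\cdot X_r/L}\,e^{i\theta(r)k\cdot w_n/L}\,\dd r,
  \]
  which tends to zero by the Riemann--Lebesgue lemma, after taking
  $\theta(r)$ as the new variable. Since $|e_n(s)|\le2s\norm{F}_\infty$ and
  trigonometric polynomials are dense in the uniform norm, $e_n(s)\to0$ for
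  every continuous $F$. The functions $e_n$ are
  $2\norm{F}_\infty$-Lipschitz, so the convergence is uniform on $[0,t]$.

  By dominated convergence, the law of $\tilde Z^n_t$ tends to
  $\delta_yP^S_t$ in $\W_1$. The same argument applies to $z_n'$ and $y'$,
  with the same translation. Translations are isometries, so the lemma
  follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
  We show that $\kappa_1(F)=\kappa_*(F)\le\lambda$. Then $\kappa_*(F)>0$ by
  Lemma~\ref{lem:W1}, contraction for $\kappa<\kappa_*(F)$ follows from
  Proposition~\ref{prop:general} and \eqref{eq:dirac}, and failure for
  $\kappa>\kappa_*(F)$ follows from $\beta_p\ge\beta_1$. For $d=1$ the only
  rational subspaces are $\R$ and $\{0\}$. As $F_{\{0\}}$ is constant,
  Theorem~\ref{thm:free} gives the stated formula. It also gives
  $\kappa_*(F)\le\gamma(F_{\{0\}})\le\lambda$ in every dimension.

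  \emph{Upper bound on $\kappa_1(F)$.} Let $S$ be rational. For each
  $k\in\Z^d\setminus S$, the vectors of $S^\perp$ orthogonal to $k$ form a
  proper subspace of $S^\perp$. So we can pick $w\in S^\perp$ with
  $k\cdot w\ne0$ for all these $k$. Lemma~\ref{lem:averaging} with
  $w_n=nw$, $z_n=y+(0,w_n)$ and $z_n'=y'+(0,w_n)$ shows that
  $\beta_1^{F_S}(t)\le\beta_1^F(t)$. Hence $\kappa_1(F)\le\kappa_1(F_S)$.
  For $S=\{0\}$ this gives $\kappa_1(F)\le\lambda$, by
  Theorem~\ref{thm:free}. For general $S$, Lemma~\ref{lem:gap}(i) now gives
  \[
    \gamma(F_S)\ge\min\{\lambda,\kappa_1(F_S)\}\ge\kappa_1(F).
  \]
  Therefore $\kappa_1(F)\le\kappa_*(F)$.

  \emph{Lower bound on $\kappa_1(F)$.} Fix $0<\kappa<\kappa_*(F)$ and let
  $C_1=K(1+R)$. We claim that there is an integer $J$ such that, for every
  pair with $\rho(z,z')\le1$, some $j\in\{1,\dots,J\}$ satisfies
  \begin{equation}\label{eq:good-time}
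    C_1\W_1(\delta_zP_j,\delta_{z'}P_j)\le e^{-\kappa(j+1)}.
  \end{equation}
  Otherwise there are pairs $z_n=(x_n,v_n)$ and $z_n'=(x_n',v_n')$, at
  distance at most $1$, for which \eqref{eq:good-time} fails for all
  $j\le n$. By a diagonal argument we may assume that $x_n$, $x_n'$ and
  $v_n'-v_n$ converge, and that $k\cdot v_n$ converges in
  $[-\infty,\infty]$ for every $k\in\Z^d$.

  Let $S$ be the span of those $k$ for which the limit is finite, and let
  $w_n$ be the orthogonal projection of $v_n$ onto $S^\perp$. Since $S$ has
  a basis made of such vectors $k$, the sequence $v_n-w_n\in S$ converges.
  It follows that $|k\cdot w_n|\to\infty$ for $k\in\Z^d\setminus S$, and
  that $z_n-(0,w_n)$ and $z_n'-(0,w_n)$ converge to some points $y$ and
  $y'$. Lemma~\ref{lem:averaging} yields
  \[
    C_1\W_1(\delta_yP^S_j,\delta_{y'}P^S_j)\ge e^{-\kappa(j+1)}
    \qquad\text{for all $j\ge1$.}
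  \]
  As $\kappa<\gamma(F_S)$, this contradicts Lemma~\ref{lem:gap}(ii) for the
  force $F_S$. The claim is proved.

  Now let $\Lip f\le1$ and put $a(t)=e^{\kappa t}\osc_1P_tf$. For
  $t\ge J+1$ and $\rho(z,z')\le1$, choose $j$ as in \eqref{eq:good-time}.
  By Lemma~\ref{lem:girsanov}(iii),
  \[
    |P_tf(z)-P_tf(z')|
    \le\W_1(\delta_zP_j,\delta_{z'}P_j)\,\Lip P_{t-j}f
    \le e^{-\kappa(j+1)}\osc_1P_{t-j-1}f.
  \]
  Thus $a(t)\le\max_{1\le j\le J}a(t-j-1)$. By induction and
  \eqref{eq:sync},
  \[
    \sup_{t\ge0}a(t)\le\sup_{t\le J+1}a(t)\le e^{(\kappa+\ell)(J+1)}.
  \]
  One more use of Lemma~\ref{lem:girsanov}(iii) gives
  $\beta^F_1(t+1)\le Ce^{-\kappa t}$. Hence $\kappa_1(F)\ge\kappa$, and
  letting $\kappa$ increase to $\kappa_*(F)$ completes the proof.
\end{proof}

\end{document}
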